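\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\RA}{\Rightarrow}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\diag}{diag}
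\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\TV}{TV}
\allowdisplaybreaks

\begin{document}

\title[Fluctuations of multi-patch epidemic models]{Fluctuations of multi-patch epidemic models with migration, up to the final size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the multi-patch SEIR model of Pang and Pardoux, with migration in every stage, infection at a distance and general exposed and infectious periods. We also allow a random infectivity. On bounded time intervals we prove the functional central limit theorem (FCLT) for all parameter values and all period distributions. This includes frequency-dependent infection at a distance, which had been left open, and, for constant infectivity, patches that are initially empty.
We then turn to the whole time axis, where the migration of susceptibles leaves no closed equation for the final size. Suppose that the periods and the total infectivity have finite means, that the epidemic reaches every patch, and that no patch is eventually deserted. We show that the deterministic epidemic always ends in a strictly subcritical state. If the total infectivity has finite variance, the FCLT for the cumulative counts holds uniformly on $[0,\infty]$, which gives a central limit theorem for the final size. If susceptibles remain in every patch, finite variance is also necessary, and without it we find the exact order of the fluctuations. Examples show that none of the three hypotheses can be dropped.
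\end{abstract}

\maketitle

\section{Introduction}

Patch models describe an epidemic in a population that is spread over several towns or regions and moves between them. With exponential periods they are density dependent Markov chains, whose fluctuations on bounded intervals are classical \cite[Chapter 11]{EK}. Pang and Pardoux \cite{PP} introduced a multi-patch SEIR model with general exposed and infectious periods. In a population of size $N$, infections occur in patch $i$ at rate
\begin{equation}\label{rate}
\lambda_i\,\frac{S^N_i(t)\sum_{\ell}\kappa_{i\ell}I^N_\ell(t)}{N^{1-\gamma}B^N_i(t)^\gamma},\qquad 0\le\gamma\le1,
\end{equation}
where $B^N_i$ is the current population of the patch. Their main result is an FCLT on bounded intervals. It excludes $\gamma=1$ unless all infections are local. It also requires continuous distributions for the initial periods, a moment bound on the initial fluctuations, and a positive proportion of susceptibles in each patch. The extension to varying infectivity is raised at the end of their paper.

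We remove these restrictions in Theorems \ref{thm:finite} and \ref{thm:empty}. When all patches are occupied, the case $\gamma=1$ needs only the elementary estimate \eqref{taylor}. When a patch starts empty, the linearized equations are singular, and we use a monotonicity property of \eqref{rate} instead.

Our main concern is the whole time axis. The duration of the epidemic grows with $N$, so a theorem on bounded intervals does not describe its final size. The classical central limit theorems for the final size \cite{ST,BC} rest on the construction of Sellke \cite{Sellke}, in which the outcome does not depend on the timing of the infections. This property is lost once susceptibles migrate. Moreover, the proportion of susceptibles in a patch is then not monotone, so it is not clear that the epidemic ends below its threshold. Finally, migration keeps producing noise after the epidemic is over.

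Under Assumption \ref{as:long}, we prove that the final state is strictly subcritical (Theorem \ref{thm:sub}). If the total infectivity of a case has finite variance, the FCLT holds on $[0,\infty]$ (Theorem \ref{thm:half}). If not, the final size is to first order a linear function of sums of i.i.d.\ heavy-tailed vectors (Theorem \ref{thm:heavy}). For the model of \cite{PP} with irreducible migration and finite mean periods, it follows that the FCLT holds on the whole time axis \emph{if and only if} the infectious periods have finite variance.

The proofs use the fact that cumulative counts are monotone functions of the infection times. We enclose the random infection times between deterministic ones, and then apply a maximal inequality for sums of independent monotone processes. The comparison loses no constant factor, which is what allows us to use subcriticality on an unbounded interval. The entropy bound for monotone processes is standard, see \cite[Example 2.11.16]{vdVW}. Separating the noise of the arrivals from that of the service times is familiar from infinite-server queues \cite{KP}.

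We close with the related literature. In a homogeneous population, FCLTs on bounded intervals are proved in \cite{PP1} for general periods, and in \cite{PPvi} for bounded, piecewise H\"older infectivity functions. The latter also treats the instantaneous force of infection, whereas we treat only its integral. For the multi-patch model with bounded varying infectivity, a law of large numbers is proved in \cite{FPP}. Ball and Clancy \cite{BC} obtain a Gaussian limit for the final size when only infectives move, and Clancy \cite{Clancy} studies the early phase when susceptibles move too. We know of no earlier central limit theorem for the final size with migrating susceptibles, even for exponential periods. For differential equation models with heterogeneous mixing, subcriticality of the final state is shown in \cite{ABNPV}.

\subsection{Notation}
We write $|\cdot|$ for the $\ell^1$ norm and $C$ for constants that do not depend on $N$. Functions of time vanish at negative times, and
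\[
\|y\|_t=\sup_{s\le t}|y(s)|,\qquad (m\star y)(t)=\int_{[0,t]}y(t-u)\,dm(u).
\]
Total variation is denoted by $\TV$. For $T<\infty$, $D_T$ is the space of vector-valued c\`adl\`ag functions on $[0,T]$. The space $D_\infty$ consists of the c\`adl\`ag functions on $[0,\infty)$ with a finite limit $y(\infty)$. These spaces carry the \emph{uniform} norm, and $\RA$ is weak convergence to a tight limit in the sense of \cite[Section 1.3]{vdVW}. It implies convergence in the Skorohod topology.

A sequence of processes is \emph{tight} if for each $\eps>0$ there is a finite set of step functions such that, for large $N$, the process is within $\eps$ of this set with probability at least $1-\eps$. This is the asymptotic tightness of \cite{vdVW}. The sequence is \emph{$C$-tight} if continuous functions can be used instead. For a process $Y^N$ with deterministic limit $\bar Y$, we put $\bar Y^N=Y^N/N$ and $\hat Y^N=\sqrt N(\bar Y^N-\bar Y)$. Throughout,
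\[
w(t)=(1+t)^{1/10},\qquad K_N=w(N^2)=O(N^{1/5}).
\]

\section{Model description}

The patches form the set $\LL=\{1,\dots,L\}$. The state of an individual is a pair (stage, patch) in $\XX=\{S,E,I,R\}\times\LL$. The vector $Z^N=(S^N,E^N,I^N,R^N)\in\R^\XX$ counts the individuals in each state, so $|Z^N|=N$. We put $B^N_i=S^N_i+E^N_i+I^N_i+R^N_i$ and denote the unit vectors of $\R^\XX$ by $\be_x$.

\subsection{The periods and the infectivity}
We group the cases into \emph{cohorts}, indexed by $\XX$. Cohort $(S,\ell)$ consists of those who are infected in patch $\ell$ after time $0$, numbered in order of infection. Any other cohort $x$ consists of those who are in state $x$ at time $0$. The \emph{age} of a member is the time since infection in the first case, and since time $0$ in the second.

Each member has an exposed period $\eta\in[0,\infty)$, an infectious period $\zeta\in[0,\infty)$, and an integrable infectivity function $\beta\ge0$ of age, which vanishes outside $[\eta,\eta+\zeta)$. The \emph{total infectivity} is $\Theta=\int_0^\infty\beta(u)\,du$. The joint law of $(\eta,\zeta,\beta)$ may depend on the cohort. It is only required to agree with the initial stage: $\eta>0$ in $(E,\ell)$, $\eta=0<\zeta$ in $(I,\ell)$, and $\eta=\zeta=0$ in $(R,\ell)$. The model of \cite{PP} has \emph{constant infectivity}, that is, $\beta=\one_{[\eta,\eta+\zeta)}$.

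\subsection{The migration processes}
An individual in stage $c$ moves from $\ell$ to $i$ at rate $\nu_{c,\ell,i}\ge0$. Let
\[
Q=\sum_{c}\sum_{\ell\ne i}\nu_{c,\ell,i}(\be_{c,i}-\be_{c,\ell})\be_{c,\ell}^\top,
\qquad
\cP y(t)=y(t)+\int_0^tQe^{(t-s)Q}y(s)\,ds .
\]
Thus $z=\cP y$ solves $z=y+\int_0^\cdot Qz\,ds$. The matrices $e^{tQ}$ converge exponentially fast to a projection $\Pi$ with nonnegative entries. Hence $\cP$ is bounded on $D_T$ for every $T\le\infty$, and $\cP y(\infty)=\Pi y(\infty)$. The diagonal blocks of $Q$ and $\Pi$ are written $Q_c$ and $\Pi_c$.

Given $(\eta,\zeta,\beta)$, a member of cohort $x=(c,\ell)$ starts from patch $\ell$ and migrates with the rates of its current stage. Let $X(u)$ be its patch and $\xi(u)\in\XX$ its state at age $u$. Let $n_{c',k,i}(u)$ count its migrations from $k$ to $i$ in stage $c'$ up to that age. With $\lambda_i>0$, $\kappa_{i\ell}\ge0$ and $\kappa_{ii}=1$, define
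\begin{gather*}
g_i(u)=\lambda_i\int_0^u\kappa_{i,X(v)}\beta(v)\,dv,\\
h_{I,i}(u)=\one\{c\in\{S,E\},\ \eta\le u,\ X(\eta)=i\},\qquad
h_{R,i}(u)=\one\{c\ne R,\ \eta+\zeta\le u,\ X(\eta+\zeta)=i\},\\
\mu(u)=\sum_{c'}\sum_{k\ne i}(\be_{c',i}-\be_{c',k})\Big(n_{c',k,i}(u)-\nu_{c',k,i}\int_0^u\one_{\xi(v)=(c',k)}\,dv\Big).
\end{gather*}
These record the pressure that the member exerts on each patch, its changes of stage, and its compensated migrations. Changes of stage act on the counts through
\[
\cD(a,h)=\sum_i\big[a_i(\be_{E,i}-\be_{S,i})+h_{I,i}(\be_{I,i}-\be_{E,i})+h_{R,i}(\be_{R,i}-\be_{I,i})\big].
\]
With $x'=(E,\ell)$ if $x=(S,\ell)$, and $x'=x$ otherwise, we have
\begin{equation}\label{indiv}
\be_{\xi}=\cP\big(\be_{x'}+\mu+\cD(0,h)\big).
\end{equation}

\subsection{The infection process and the evolution dynamics}
Each cohort is given an i.i.d.\ sequence of members. These sequences, the initial state $Z^N(0)$, and unit Poisson processes $P_i$, $P_{\ell,i}$ are all independent. For a function $f$ attached to a member, $f_{x,j}$ is its value for member $j$ of cohort $x$, and $m^f_x=\E f_{x,1}$. For a nondecreasing c\`adl\`ag function $\alpha$, let
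\[
\tau_j[\alpha]=\inf\{t\ge0:\alpha(t)\ge j\},\qquad
\cS^f_x[\alpha](t)=\sum_{j\ge1}f_{x,j}(t-\tau_j[\alpha]).
\]
Let $A^N_\ell(t)$ be the number of infections in patch $\ell$ during $(0,t]$. Put $\alpha^N_x=A^N_\ell$ for $x=(S,\ell)$, and $\alpha^N_x\equiv Z^N_x(0)$ for the other cohorts. The functions $\bar\alpha_x$ and $\hat\alpha_x$ are formed in the same way. For a probability vector $z$ on $\XX$, let
\[
\psi_i(z)=z_{S,i}\big/\big(\textstyle\sum_cz_{c,i}\big)^{\gamma}\in[0,1],
\]
with $\psi_i(z)=0$ if the patch is empty. The epidemic evolves according to
\begin{equation}\label{model}
\begin{gathered}
J^N=\sum_x\cS^g_x[\alpha^N_x],\qquad H^N=\sum_x\cS^h_x[\alpha^N_x],\qquad
Z^N=\cP\big(Z^N(0)+\sqrt N\hat M^N+\cD(A^N,H^N)\big),\\
A^N_i=P_i(N\Lambda^N_i),\qquad \Lambda^N_i(t)=\int_0^t\psi_i(\bar Z^N)\,d\bar J^N_i .
\end{gathered}
\end{equation}
Here, with $\hat P^N(u)=N^{-1/2}(P(Nu)-Nu)$ for each of the Poisson processes,
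\begin{equation}\label{MN}
\hat M^N=N^{-1/2}\sum_x\cS^\mu_x[\alpha^N_x]+\sum_{\ell\ne i}(\be_{S,i}-\be_{S,\ell})\,\hat P^N_{\ell,i}\Big(\nu_{S,\ell,i}\int_0^\cdot\bar S^N_\ell\,ds\Big).
\end{equation}
For constant infectivity, $J^N=\int_0^\cdot\sL I^N ds$ with $\sL_{i\ell}=\lambda_i\kappa_{i\ell}$, and the infection rate is \eqref{rate}.

Let $\mathcal F^N_t$ be generated by $Z^N(0)$, all the triples $(\eta,\zeta,\beta)$, and the infections and migrations up to time $t$. The compensated sum of migrations $\hat M^N$ is a martingale in this filtration. Its jumps have size $O(N^{-1/2})$, and its predictable bracket is $\int_0^\cdot\Gamma(\bar Z^N)\,ds$, where
\[
\Gamma(z)=\sum_c\sum_{\ell\ne i}\nu_{c,\ell,i}z_{c,\ell}(\be_{c,i}-\be_{c,\ell})^{\otimes2}=\diag(Qz)-Q\diag(z)-\diag(z)Q^\top .
\]

\section{Functional limit theorems}

All statements hold for every $\gamma\in[0,1]$, every $\kappa$ and all migration rates.

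\subsection{FCLT on bounded intervals}

\begin{assumption}\label{as:short}
\textup{(i)} There is a deterministic $\bar Z(0)$ such that $\hat Z^N(0)\RA\hat Z(0)$.
\textup{(ii)} In each cohort, $\E(\int_0^t\beta\,du)^2<\infty$ for all $t<\infty$.
\textup{(iii)} $\bar S_i(0)>0$ for all $i$.
\end{assumption}

Condition (ii) is automatic for constant infectivity. The deterministic limit solves
\begin{equation}\label{fluid}
\bar J=\sum_xm^g_x\star\bar\alpha_x,\quad
\bar H=\sum_xm^h_x\star\bar\alpha_x,\quad
\bar Z=\cP\big(\bar Z(0)+\cD(\bar A,\bar H)\big),\quad
\bar A_i=\int_0^\cdot\bar\psi_i\,d\bar J_i,
\end{equation}
where $\bar\psi_i=\psi_i(\bar Z)$. We require $\bar Z\ge0$, and $\bar A$ continuous and nondecreasing.

Let $(W^g,W^h,W^\mu)$ be the centered Gaussian process such that, for any two coordinates $f,f'$ of $(g,h,\mu)$,
\begin{equation}\label{cov}
\Cov\big(W^f(t),W^{f'}(t')\big)=\sum_x\int_{[0,t\wedge t']}\Cov\big(f_{x,1}(t-s),f'_{x,1}(t'-s)\big)\,d\bar\alpha_x(s).
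\end{equation}
Take this process, $\hat Z(0)$ and standard Brownian motions $\mathcal B_i$, $\mathcal B_{\ell,i}$ to be independent, and put
\[
U_i=\mathcal B_i(\bar A_i),\qquad
\hat M=W^\mu+\sum_{\ell\ne i}(\be_{S,i}-\be_{S,\ell})\,\mathcal B_{\ell,i}\Big(\nu_{S,\ell,i}\int_0^\cdot\bar S_\ell\,ds\Big),\qquad V=\cP\hat M .
\]
The limit of the fluctuations solves the linear Volterra system
\begin{equation}\label{linear}
\begin{gathered}
\hat J=W^g+\sum_xm^g_x\star\hat\alpha_x,\qquad
\hat H=W^h+\sum_xm^h_x\star\hat\alpha_x,\qquad
\hat Z=V+\cP\big(\hat Z(0)+\cD(\hat A,\hat H)\big),\\
\hat A_i=U_i+\int_0^\cdot\bar\psi_i\,d\hat J_i+\int_0^\cdot\nabla\psi_i(\bar Z)\cdot\hat Z\,d\bar J_i .
\end{gathered}
\end{equation}
For continuous $y$ with $y(0)=0$, the integral $\int_0^t\bar\psi_i\,dy$ means $\bar\psi_i(t)y(t)-\int_{(0,t]}y\,d\bar\psi_i$.

\begin{theorem}\label{thm:finite}
Under Assumption \ref{as:short}, the systems \eqref{fluid} and \eqref{linear} have unique solutions, and for every $T<\infty$,
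\begin{equation}\label{conv}
(\hat A^N,\hat J^N,\hat H^N,\hat Z^N)\RA(\hat A,\hat J,\hat H,\hat Z)\quad\text{in }D_T .
\end{equation}
The processes $\hat A$ and $\hat J$ are continuous. The limit is Gaussian if $\hat Z(0)$ is Gaussian or deterministic.
\end{theorem}

\begin{remark}
In \cite[Theorem 3.2]{PP}, the noises attached to the periods are described as independent of the Brownian motions attached to infections and migrations. This is not so in general: for instance, a migration changes the patch in which a period ends. Equations \eqref{cov} and \eqref{linear} retain these correlations.
\end{remark}

We next allow empty patches. Call a patch \emph{accessible} if a susceptible can migrate to it, in zero or more steps, from a patch with $\bar S_i(0)>0$. In the next theorem the other patches never contain a susceptible, and we set $\psi_i\equiv0$ for them.

\begin{theorem}\label{thm:empty}
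Let the infectivity be constant and let Assumption \ref{as:short}\textup{(i)} hold. Suppose that each patch either has $\bar S_i(0)>0$ or is empty at time $0$ for all $N$. Write the equations for $\bar J$ and $\hat J$ as $\bar J=\int_0^\cdot\sL\bar I\,ds$ and $\hat J=\int_0^\cdot\sL\hat I\,ds$, and read the last integral in \eqref{linear} as improper at $0$. Then the conclusions of Theorem \ref{thm:finite} hold.
\end{theorem}

\subsection{FCLT on the whole time axis}
The limit $\bar Z(\infty)$ exists by Lemma \ref{lem:fluid}.

\begin{assumption}\label{as:long}
Assumption \ref{as:short} holds, and moreover:
\textup{(i)} $\E[\eta+\zeta+\Theta]<\infty$ in each cohort;
\textup{(ii)} every patch is reached, that is, $\bar A_i(\infty)>0$;
\textup{(iii)} no patch is deserted, that is, $\bar B_i(\infty)>0$.
\end{assumption}

Let $G_{i\ell}$ be the $i$-th coordinate of $m^g_{(S,\ell)}$. The next-generation matrix of the final state is
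\[
\sK_{i\ell}=\bar\psi_i(\infty)\,G_{i\ell}(\infty).
\]

\begin{theorem}\label{thm:sub}
Under Assumption \ref{as:long}, the spectral radius of $\sK$ is strictly less than $1$.
\end{theorem}

Let $\XX_+=\{x:\bar\alpha_x(\infty)>0\}$ be the set of cohorts of macroscopic size. Writing $\Theta_x$ for the total infectivity in cohort $x$, consider the condition
\begin{equation}\label{var}
\E\Theta_x^2<\infty\quad\text{for all }x\in\XX_+ .
\end{equation}

\begin{theorem}\label{thm:half}
Suppose that Assumption \ref{as:long} and \eqref{var} hold.
\begin{enumerate}
\item[(a)] Jointly with \eqref{conv}, $(\hat A^N,\hat J^N,\hat H^N)\RA(\hat A,\hat J,\hat H)$ in $D_\infty$. In particular, the final sizes satisfy
\[
N^{-1/2}\big(A^N(\infty)-N\bar A(\infty)\big)\RA\hat A(\infty).
\]
\item[(b)] The bounded Lipschitz distance between the laws of $\hat Z^N(t)$ and $\hat Z(t)$ tends to $0$ uniformly in $t\ge0$. For every sequence $t_N\to\infty$,
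\[
\hat Z^N(t_N)\RA\lim_{t\to\infty}\Pi\hat Z(t)+\mathcal O,
\]
where $\mathcal O$ is an independent centered Gaussian vector with covariance $\diag\bar Z(\infty)-\Pi\diag\bar Z(\infty)\,\Pi^\top$.
\end{enumerate}
\end{theorem}

By (a), the fluctuations of the four compartments, summed over the patches, also converge in $D_\infty$. This cannot be expected of $\hat Z^N$ itself. If $L\ge2$ and the susceptibles migrate irreducibly, then at some time all the surviving susceptibles are in the same patch.

If \eqref{var} fails, define $b_N$ by
\[
N\sum_{x\in\XX_+}\E\Big[\frac{\Theta_x^2}{b_N^2}\wedge\frac{\Theta_x}{b_N}\Big]=1 .
\]
This is the normalization of Klass \cite{Klass}. By monotone and dominated convergence, $\sqrt N\ll b_N\ll N$. Let
\[
\Xi^N=\sum_{x\in\XX_+}\ \sum_{j\le N\bar\alpha_x(\infty)}\big(g_{x,j}(\infty)-m^g_x(\infty)\big).
\]

\begin{theorem}\label{thm:heavy}
Suppose that Assumption \ref{as:long} holds and \eqref{var} fails. Then $\|A^N-N\bar A\|_\infty=O_\P(b_N)$, and
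\begin{equation}\label{expansion}
A^N(\infty)-N\bar A(\infty)=(\Id-\sK)^{-1}\diag\bar\psi(\infty)\,\Xi^N+o_\P(b_N).
\end{equation}
If $\bar S_i(\infty)>0$ for all $i$, then $|A^N(\infty)|-N|\bar A(\infty)|$ is not $o_\P(b_N)$ along any subsequence.
\end{theorem}

For example, let the vectors $g_{x,1}(\infty)$ of infinite variance lie in normal domains of attraction of stable laws of index $p\in(1,2)$. Then $b_N\asymp N^{1/p}$, and \eqref{expansion} gives a stable limit for the final sizes. Theorems \ref{thm:half} and \ref{thm:heavy} together give the following equivalence.

\begin{corollary}\label{cor}
Under Assumption \ref{as:long}, if $\bar S_i(\infty)>0$ for all $i$, the following are equivalent: \textup{(a)} condition \eqref{var}; \textup{(b)} $\hat A^N\RA\hat A$ in $D_\infty$; \textup{(c)} the sequence $\sum_i\hat A^N_i(\infty)$ is tight.
\end{corollary}

\subsection{On the assumptions}
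Given Assumptions \ref{as:short} and \ref{as:long}(i), the remaining conditions can be checked on the parameters.
\begin{itemize}
\item Patch $i$ is reached as soon as $\bar J_i(\infty)>0$. This holds for all $i$ if some initial cohort in $\XX_+$ has $\E\Theta>0$, and either the infectious migrate irreducibly or all $\kappa_{i\ell}$ are positive.
\item A case may recover without having moved. So a reached patch has $\bar H_{R,i}(\infty)>0$, and it is not deserted if it is recurrent for the migration of the recovered.
\item If no patch is deserted, then $\bar S(t)\ge e^{-C|\bar J(\infty)|}e^{tQ_S}\bar S(0)$. So $\bar S_i(\infty)>0$ whenever $i$ is recurrent for the migration of the susceptibles.
\end{itemize}
In particular, Corollary \ref{cor} covers the model of \cite{PP} with irreducible migration, finite mean periods and infectious periods that are not almost surely zero. There $\Theta=\zeta$.

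The following examples have $L=2$, $\gamma=1$ and constant infectivity. The first concerns Theorem \ref{thm:empty}. In each of the others, one part of Assumption \ref{as:long} fails, and so does Theorem \ref{thm:half}(a).

\begin{example}[A nearly empty patch]
Nobody migrates, patch $2$ holds only $\lfloor\sqrt N\rfloor$ susceptibles, and $\kappa_{21}\bar I_1(0)>0$. Each of them is infected at a rate of order $\sqrt N$. So $\hat S^N_2(0)\to1$ while $\hat S^N_2(t)\to0$ for $t>0$, and there is no c\`adl\`ag limit.
\end{example}

\begin{example}[A patch that is not reached]
Let patch $2$ be an isolated supercritical Markov SIR epidemic with $\lfloor\sqrt N\rfloor$ initial infectives. Then $\bar A_2\equiv0$, while $A^N_2(\infty)$ is of order $N$.
\end{example}

\begin{example}[A deserted patch]
New cases recover at once, and only the recovered move, from patch $2$ to patch $1$ at rate $1$. Nobody is initially exposed, and the initial infectives are in patch $1$. With $u=t+5$, the deterministic equations of patch $2$ are solved by
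\[
\bar B_2=u^{-2},\qquad \bar\psi_2=\bar S_2/\bar B_2=1-2/u,\qquad \bar J_2'=\frac{2(u-3)}{u^3(u-2)} .
\]
The last function decreases like $t^{-3}$. It therefore equals $\lambda_2\kappa_{21}\bar I_1(0)\P(\zeta>t)$ for suitable parameters and an initial infectious period of finite variance.

Take $\hat Z(0)=\be_{S,1}-\be_{S,2}$. Then $s=-\E\hat S_2$ and $b=-\E\hat B_2$ start at $1$ and solve the cooperative system
\[
s'=-(\bar J_2'/\bar B_2)(s-\bar\psi_2b),\qquad b'=s-b .
\]
Since $(\bar J_2'/\bar B_2)(1-\bar\psi_2)\le4u^{-2}$, the pair with both entries $\exp(-\int_0^t4u^{-2}dt)$ is a subsolution. Hence $\E\hat S_2(t)\le-e^{-4/5}$ for all $t$. Convergence in $D_\infty$ would give $\hat S^N_2(\infty)$ a Gaussian limit with negative mean. This is impossible, because $\bar S_2(\infty)=0$ forces $\hat S^N_2(\infty)\ge0$.
\end{example}

\begin{example}[An exposed period of infinite mean]
Infections are local, $\lambda_1=1$ and $\hat Z(0)=0$. Only the recovered move, from patch $1$ to patch $2$ at rate $1$, and patch $2$ has an epidemic of its own. New cases and initial infectives have $\eta=0$ and standard exponential $\zeta$, while the initially exposed have $\zeta=0$. With $u=t+u_0$, $u_0$ large and $c>0$ small, the deterministic equations of patch $1$ are solved by
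\[
\bar I_1=cu^{-3},\qquad \bar S_1=c(1+\tfrac12u^{-2}-u^{-3}),\qquad \bar B_1=\frac{\bar S_1}{1-3/u},\qquad \bar R_1=-\bar B_1' .
\]
Indeed, $\bar E_1=\bar B_1-\bar S_1-\bar I_1-\bar R_1\sim3c/u$ is positive and decreasing, and it defines the law of the initial exposed periods. This law has all moments of order less than $1$. Here $\sK_{11}=1$, so the final state is critical.

By the martingale central limit theorem, $(\hat S_1,\hat I_1,\hat B_1)$ solves the linearized equations, driven by $\hat E_1$ and by independent Brownian noises for infections, recoveries and departures. The recovery noise has intensity $\bar I_1$ and acts on $\hat I_1$ alone. The response $(s,\iota,b)$ to the impulse $(0,1,0)$ at $u=u_1$ solves
\[
s'=-\bar\psi_1\iota-\bar I_1\delta,\qquad (u^3\iota)'=c\delta,\qquad b'=s+\iota-b,\qquad \delta=(s-\bar\psi_1b)/\bar B_1 .
\]
Let $y$ be the running maximum of $|s|+|\iota|$. Then $\delta=O(y)$, so
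\[
\iota=(u_1/u)^3+O(yu^{-2}),\qquad s=-\int_{u_1}^u(1-3/v)(u_1/v)^3dv+O(y/u_1).
\]
For large $u_1$ this gives $y=O(u_1)$, and eventually $s=-u_1/2+O(1)$. Since $\int^\infty u_1^2\,u_1^{-3}du_1=\infty$, Fatou's lemma shows that the variance of $\hat A_1(t)=-\hat S_1(t)$ tends to infinity.
\end{example}

\section{The deterministic limit and the proof of subcriticality}

\begin{lemma}\label{lem:fluid}
Under Assumption \ref{as:short}, the system \eqref{fluid} has a unique solution. Each $\bar S_i$ is bounded away from $0$ on bounded intervals. The function $\bar Z$ has bounded variation on $[0,\infty)$, and $\bar Z(\infty)=\Pi\bar Z(\infty)$.
\end{lemma}

\begin{proof}
Fix $T<\infty$, and let $\nu=\max_x|Q_{xx}|$ and $b=e^{-\nu T}\min_i\bar B_i(0)$. Take $a\in L^1([0,T];\R^L_+)$ with $\int|a|\le1$. Put $A=\int_0^\cdot a$, and define $\alpha,J,H,Z$ from $A$ by the first three equations of \eqref{fluid}. Taking expectations in \eqref{indiv} shows that for every non-susceptible state $y$,
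\begin{equation}\label{occup}
Z_y(t)=\sum_x\int_{[0,t]}\P\big(\xi_{x,1}(t-s)=y\big)\,d\alpha_x(s)\ge0 .
\end{equation}
Let $\mathfrak f_i=J_i'/(B_i\vee b)^\gamma$, solve $s'=(Q_S-\diag\mathfrak f)s$ with $s(0)=\bar S(0)$, and set $\Psi a=(\mathfrak f_is_i)_i$. Then $\Psi a\ge0$ and $\int|\Psi a|\le1$.

The linear equation for $s$ has a substochastic propagator, so $\Psi a$ is a Lipschitz function of $\mathfrak f$ in $L^1[0,t]$. Hence, with $\delta(t)=\int_0^t|a-\tilde a|$ and $m=\sum_x|m^g_x|$,
\[
\int_0^t|\Psi a-\Psi\tilde a|\le C\int_0^t\delta(t-u)\,dm(u)+C\int_0^t\delta\,d|J| .
\]
The function $m$ is continuous with $m(0)=0$, and it provides a common modulus of continuity for all the $J$. So $\Psi$ is a contraction for the distance $\sup_te^{-\theta t}\delta(t)$ when $\theta$ is large.

At the fixed point, $s$ and the $S$-block of $Z$ both solve $y'=Q_Sy-a$, so they agree and $Z\ge0$. As $\cD$ preserves patch totals, $B_i'\ge-\nu B_i$, and thus $B_i\ge b$. So the fixed point solves \eqref{fluid}, and the same bound shows that every solution is a fixed point. The inequality $\bar S_i'\ge-(\nu+\mathfrak f_i)\bar S_i$ bounds $\bar S_i$ from below. Finally, $|\bar A|\le1$, $|\bar H|\le2$, and
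\begin{equation}\label{duhamel}
\bar Z(t)=e^{tQ}\bar Z(0)+\int_{(0,t]}e^{(t-s)Q}\cD\big(d\bar A(s),d\bar H(s)\big).
\end{equation}
The last claims follow because $t\mapsto e^{tQ}$ has bounded variation.
\end{proof}

Let $T<\infty$, or let $T=\infty$ under Assumption \ref{as:long}. Then $\bar B_i\ge b>0$ on $[0,T]$, so $\bar\psi$ has bounded variation there. Moreover, for $t\le T$ and \emph{every} probability vector $z$,
\begin{equation}\label{taylor}
|\psi_i(z)-\bar\psi_i(t)|\le C|z-\bar Z(t)|,\qquad
\big|\psi_i(z)-\bar\psi_i(t)-\nabla\psi_i(\bar Z(t))\cdot(z-\bar Z(t))\big|\le C|z-\bar Z(t)|^2 .
\end{equation}
For $|z-\bar Z(t)|\le b/2$ this is Taylor's formula. Otherwise it follows from $0\le\psi_i\le1$.

\begin{proof}[\bf Proof of Theorem \ref{thm:sub}]
We first bound how far $\bar\psi$ can lie below its limit. Call a function $\eps\ge0$ \emph{summable} if $\sum_k\sup_{[k,k+1]}\eps<\infty$. The convolution of a finite measure with a bounded, integrable, nonincreasing function is summable. So $|\bar Z-\Pi\bar Z|$ is summable by \eqref{duhamel}. So is $|\bar E|+|\bar I|$, by \eqref{occup} and $\E[\eta+\zeta]<\infty$.

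The $S$-block of $\Pi\bar Z$ is $\Pi_S(\bar S(0)-\bar A)$, which decreases to $\bar S(\infty)$. Its $R$-block is $\Pi_R(\bar R(0)+\bar H_R)$, which increases to $\bar R(\infty)$. Hence, for a summable $\eps$,
\[
\bar S_i\ge\bar S_i(\infty)-\eps,\qquad \bar E_i+\bar I_i+\bar R_i\le\bar R_i(\infty)+\eps .
\]
The function $s/(s+y)^\gamma$ is nonincreasing in $y$ and, as $\gamma\le1$, nondecreasing in $s$. After multiplying $\eps$ by a constant, we conclude that for large $t$, whenever $\bar\psi_i(\infty)>0$,
\begin{equation}\label{below}
\bar\psi_i(t)\ge(1-\eps(t))\,\bar\psi_i(\infty),\qquad \eps(t)\le\tfrac12 .
\end{equation}

Suppose that $\sK$ has spectral radius $\rho\ge1$. Some irreducible principal submatrix, indexed by $\mathcal C\subset\LL$, has the same spectral radius and a positive left eigenvector $u$. In particular $\bar\psi_i(\infty)>0$ on $\mathcal C$. With all sums over $\mathcal C$, put $k_\ell=\sum_iu_i\bar\psi_i(\infty)G_{i\ell}$, so that $k_\ell(\infty)=\rho u_\ell$, and define
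\[
\mathcal A=\sum_\ell u_\ell\bar A_\ell,\qquad \mathcal J=\sum_\ell k_\ell\star\bar A_\ell,\qquad
\mathcal V(t)=\rho\mathcal A(t)-\mathcal J(t)=\sum_\ell\int_0^t\big(k_\ell(\infty)-k_\ell(t-s)\big)\,d\bar A_\ell(s).
\]
Thus $\mathcal V\ge0$ is the pressure that past cases have still to exert, and $\mathcal V(\infty)=0$. Choose $\theta>0$ with $k_\ell(\theta)\le u_\ell/2$ for all $\ell\in\mathcal C$. Then
\begin{equation}\label{recent}
\mathcal A(t)-\mathcal A(t-\theta)\le2\mathcal V(t),\qquad t\ge0 .
\end{equation}
By \eqref{below}, $d\mathcal A\ge(1-\eps)\,d\mathcal J$ at large times. So $d\mathcal V\ge-\eps\,d\mathcal J\ge-2\eps\,d\mathcal A$ there. Integrating and using \eqref{recent}, we get for large $t$
\[
\sup_{s\ge t}\mathcal V(s)\le2\int_t^\infty\eps\,d\mathcal A\le4\sup_{s\ge t}\mathcal V(s)\sum_{n\ge0}\ \sup_{[t+n\theta,\,t+(n+1)\theta]}\eps .
\]
The last sum tends to $0$ as $t\to\infty$. Hence $\mathcal V$ vanishes eventually, and by \eqref{recent} $\mathcal A$ is eventually constant.

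Let $t_*$ be the first time at which $\mathcal A$ equals $\mathcal A(\infty)$. It is positive because every patch is reached. Since $\bar\psi_i>0$ at finite times, $\bar J_i$ is constant after $t_*$ for $i\in\mathcal C$, and hence so is $\mathcal J$. Therefore $\mathcal V(t_*)=\mathcal V(\infty)=0$. But \eqref{recent} gives $\mathcal V(t_*)>0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:weight}
Under Assumption \ref{as:long}, uniformly in $K\ge1$,
\[
\int_0^\infty(w\wedge K)\,d|\bar J|\le C+C\sum_{x\in\XX_+}\E\big[\Theta_x\,(w(\eta_x+\zeta_x)\wedge K)\big].
\]
In particular, $\int_0^\infty w\,d|\bar J|<\infty$ if \eqref{var} holds.
\end{lemma}

\begin{proof}
Let $r$ be one plus the sum on the right, and let $a_i=\int(w\wedge K)\,d\bar A_i<\infty$. Since $w\wedge K$ is subadditive,
\[
\int(w\wedge K)\,d\bar J_i\le\sum_\ell G_{i\ell}(\infty)a_\ell+Cr .
\]
For each $\delta>0$ we also have $a_i\le C_\delta+(\bar\psi_i(\infty)+\delta)\int(w\wedge K)\,d\bar J_i$. By Theorem \ref{thm:sub}, the matrix with entries $(\bar\psi_i(\infty)+\delta)G_{i\ell}(\infty)$ has spectral radius less than $1$ for small $\delta$. So $|a|\le Cr$, which proves the bound. The last claim follows by the Cauchy--Schwarz inequality.
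\end{proof}

\section{Proof of the FCLT}

We treat Theorems \ref{thm:finite} and \ref{thm:half} together. Lemmas \ref{lem:max}--\ref{lem:inputs} concern the driving noises and do not use Assumption \ref{as:short}(iii). Lemma \ref{lem:lin} shows that the fluctuations are asymptotically a linear function of these noises.

\subsection{Sums over a cohort}
Fix $T\le\infty$ and a cohort, and drop the index $x$. Let $f$ be a nonnegative nondecreasing c\`adl\`ag function attached to a member, with mean $m$, and let $F=f(T)$ be integrable. Call $\alpha\in D_T$ \emph{admissible} if it is deterministic and nondecreasing with values in $[0,N]$. Put
\[
W[\alpha]=\cS^f[\alpha]-\E\cS^f[\alpha]=\cS^f[\alpha]-m\star\lfloor\alpha\rfloor .
\]

\begin{lemma}\label{lem:max}
\textup{(a)} For admissible $\alpha$, $\E\|W[\alpha]\|_T\le C\,\E\big(\sum_{j\le\alpha(T)}F_j^2\big)^{1/2}$.

\textup{(b)} Suppose that $\E F^2<\infty$ or $\bar\alpha\equiv0$. Then $N^{-1/2}W[N\bar\alpha]$ is tight in $D_T$. If $\alpha_N$ is admissible and $\|\alpha_N-N\bar\alpha\|_T=O(\sqrt N)$, then $\|W[\alpha_N]-W[N\bar\alpha]\|_T=o_\P(\sqrt N)$.
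\end{lemma}

\begin{proof}
Let $\alpha'\le\alpha$ be admissible, and let $\mathcal U$ be a set of pairs $t'\le t$. Put $Y_j(t)=f_j(t-\tau_j[\alpha])$, define $Y'_j$ likewise from $\alpha'$, and let
\[
v_j=Y_j(t)-Y_j'(t')\in[0,F_j],\qquad R^2=\sum_{j\le\alpha(T)}F_j^2,\qquad \varrho^2=\sup_{\mathcal U}\sum_jv_j^2\le R^2 .
\]
For $s\le t$ we have $\sum_j(Y_j(t)-Y_j(s))^2\le\sum_jF_j(Y_j(t)-Y_j(s))$. The right side is the increment of a nondecreasing function with values in $[0,R^2]$. So the vectors $(Y_j(t))_j$ are covered by $1+R^2/r^2$ Euclidean balls of radius $r$, and the same holds for $Y'$. The covering number $n(r)$ of the vectors $(v_j)_j$ together with $0$ thus satisfies $\log n(r)\le C\log(2+R/r)$.

By symmetrization \cite[Lemma 2.3.6]{vdVW}, $\E\sup_{\mathcal U}|\sum_j(v_j-\E v_j)|\le2\E\sup_{\mathcal U}|\sum_j\epsilon_jv_j|$, with independent random signs $\epsilon_j$. Given the members, Dudley's inequality \cite[Corollary 2.2.8]{vdVW} bounds the mean of the last supremum by $C\int_0^\varrho\sqrt{\log n(r)}\,dr$. Therefore
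\begin{equation}\label{chain}
\E\sup_{\mathcal U}\big|W[\alpha](t)-W[\alpha'](t')\big|\le C\,\E\sqrt{R\varrho}.
\end{equation}
The choice $\alpha'=0$ gives (a).

Suppose that $\E F^2<\infty$, and let $d=\sup_{\mathcal U}\sum_j\E v_j$. For any $K$, we have $\varrho^2\le K\sup_{\mathcal U}\sum_jv_j+\sum_{j\le N}F_j^2\one_{F_j>K}$, and $\E\sup_{\mathcal U}\sum_jv_j\le d+C\sqrt N$ by (a). By H\"older's inequality, the right side of \eqref{chain} is at most
\[
C\sqrt N\,\big(Kd/N+K/\sqrt N+\E[F^2;F>K]\big)^{1/4}.
\]
For tightness, split $[0,T]$ into finitely many intervals on which $m\star\bar\alpha$ varies by at most $\delta$. Take $\alpha=\alpha'=N\bar\alpha$, and let $\mathcal U$ consist of the pairs in a common interval. Then $d\le\delta N+m(T)$. So the largest oscillation of $N^{-1/2}W[N\bar\alpha]$ on these intervals is asymptotically small, if we choose $K$ large and then $\delta$ small. This is the tightness criterion of \cite[Theorem 1.5.6]{vdVW}. For the second claim, let $\mathcal U$ be the diagonal and compare both $\alpha_N$ and $N\bar\alpha$ with their maximum. Then $d=O(\sqrt N)$.

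If $\bar\alpha\equiv0$, then (a) gives $\E\|W[\alpha_N]\|_T\le CKN^{1/4}+C\sqrt N\,\E[F;F>K]$ for every $K$, which suffices.
\end{proof}

The next lemma passes to the true infection times. It requires no independence or adaptedness of $\phi^N$ or $\sigma$.

\begin{lemma}\label{lem:key}
Suppose that $\E F^2<\infty$ or $\bar\alpha\equiv0$. Let $\phi^N$ be tight in $D_T$, and let $\sigma=\sigma_N\in[0,T]$ be random times with $\|\hat\alpha^N-\phi^N\|_\sigma=O_\P(1)$. Put
\[
\mathcal R^N=N^{-1/2}\big(\cS^f[\alpha^N]-N\,m\star\bar\alpha-W[N\bar\alpha]\big)-m\star\phi^N .
\]
Then $\|\mathcal R^N\|_\sigma\le m(T)\|\hat\alpha^N-\phi^N\|_\sigma+o_\P(1)$. Moreover, for each finite $\theta\le T$,
\[
\|\mathcal R^N\|_\sigma\le m(\theta)\|\hat\alpha^N-\phi^N\|_\sigma+m(T)\|\hat\alpha^N-\phi^N\|_{\sigma-\theta}+o_\P(1).
\]
\end{lemma}

\begin{proof}
Let $\Delta=\|\hat\alpha^N-\phi^N\|_\sigma$ and fix $\eps>0$. Choose $K$ and a finite set $\Phi$ of step functions such that, for large $N$ and with probability at least $1-\eps$, we have $\Delta\le K$ and $\phi^N$ is within $\eps$ of $\Phi$. A step function has only finitely many stopped versions $\phi(\cdot\wedge s)$, so we may assume that $\Phi$ contains them all.

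For $\phi\in\Phi$ and $r\in\eps\mathbb N$ with $r\le K+2\eps$, define
\[
\alpha^+(t)=\inf_{s\ge t}\big\{N\bar\alpha(s)+\sqrt N(\phi(s)+r)\big\},\qquad
\alpha^-(t)=\sup_{0\le s\le t}\big\{N\bar\alpha(s)+\sqrt N(\phi(s)-r)\big\},
\]
both truncated to $[0,N]$. They are admissible and within $O(\sqrt N)$ of $N\bar\alpha$. By Lemma \ref{lem:max}, $\|W[\alpha^\pm]-W[N\bar\alpha]\|_T=o_\P(\sqrt N)$, simultaneously for these finitely many choices.

On the above event, choose $\phi\in\Phi$ that is within $\eps$ of $\phi^N$ on $[0,\sigma]$ and constant afterwards. Choose $r$ between $\Delta+\eps$ and $\Delta+2\eps$. Since $\alpha^N$ and $\bar\alpha$ are nondecreasing, on $[0,\sigma]$ we have
\[
N\bar\alpha+\sqrt N(\phi-r)\le\alpha^-\le\alpha^N\le\alpha^+\le N\bar\alpha+\sqrt N(\phi+r).
\]
Now $\cS^f[\alpha](t)$ is a nondecreasing function of the restriction of $\alpha$ to $[0,t]$. So on $[0,\sigma]$,
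\[
W[\alpha^-]+m\star\alpha^--m(T)\le\cS^f[\alpha^N]\le W[\alpha^+]+m\star\alpha^+ .
\]
This gives $\|\mathcal R^N\|_\sigma\le m(T)(\Delta+3\eps)+o_\P(1)$ on the event, and the first bound follows. For the second, apply the first to $f(\cdot\wedge\theta)$ up to time $\sigma$, and to $f(\theta+\cdot)-f(\theta)$ up to time $\sigma-\theta$.
\end{proof}

\subsection{The driving noises}
Define
\[
W^{N,f}=N^{-1/2}\sum_x\big(\cS^f_x[N\bar\alpha_x]-\E\cS^f_x[N\bar\alpha_x]\big),\qquad U^N_i=\hat P^N_i(\bar A_i),\qquad V^N=\cP\hat M^N .
\]

\begin{lemma}\label{lem:mig}
The sequence $\hat M^N$ is $C$-tight on bounded intervals, and $\sup_{N,k}\E\sup_{[k,k+1]}|V^N|^{20}<\infty$. Consequently $V^N/w$ is tight in $D_\infty$.
\end{lemma}

\begin{proof}
Martingales with uniformly Lipschitz predictable brackets and vanishing jumps are $C$-tight \cite[VI.4.13 and VI.3.26]{JS}. Let $\omega_j$ be the oscillation of $\hat M^N$ on $[j,j+1]$. The total migration rate is at most $CN$, so the Burkholder--Davis--Gundy inequality gives $\E\omega_j^{20}\le C$. Write
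\[
V^N(t)=\Pi\hat M^N(t)+(e^{tQ}-\Pi)\hat M^N(t)+\int_0^tQe^{(t-s)Q}\big(\hat M^N(s)-\hat M^N(t)\big)\,ds .
\]
On $[k,k+1]$, the last two terms are at most $C\sum_{j\le k}e^{-c_0(k-j)}\omega_j$ for some $c_0>0$.

We have $\Pi\be_x=\Pi\be_y$ when $x$ and $y$ lie in one closed class of $Q$. So $\Pi\hat M^N$ jumps only at migrations out of transient states. Follow each individual through all its stages, choosing a migrating or newly infected susceptible uniformly in its patch. Within a stage it follows a stopped Markov chain, so the number of its migrations out of transient states has a geometric tail. By Minkowski's inequality, the total number of such migrations has $L^{10}$ norm $O(N)$. Hence $\E\|\Pi\hat M^N\|_\infty^{20}\le C$, and the moment bound follows. It implies $\E\sup_{t\ge k}|V^N(t)/w(t)|^{20}\le C\sum_{j\ge k}(1+j)^{-2}$, which gives the last claim.
\end{proof}

In the next two lemmas, either $T<\infty$, or $T=\infty$ and the hypotheses of Theorem \ref{thm:half} hold. The sequence
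\[
\mathcal I^N=\big(\hat Z^N(0),\,W^{N,g},\,W^{N,h},\,U^N,\,V^N/w\big)
\]
is tight in $D_T$, by Lemmas \ref{lem:max} and \ref{lem:mig} and Donsker's theorem.

\begin{lemma}\label{lem:inputs}
Suppose that on bounded intervals $\hat A^N$ is tight and $\bar Z^N\to\bar Z$ uniformly in probability. Then $\mathcal I^N\RA(\hat Z(0),W^g,W^h,U,V/w)$ in $D_T$, jointly with $\hat M^N\RA\hat M$ on bounded intervals.
\end{lemma}

\begin{proof}
By tightness it suffices to identify the limit on a bounded interval. Each coordinate of $\mu$ is a difference of two nondecreasing square integrable functions with the same mean. Lemma \ref{lem:key} with $\phi^N=\hat\alpha^N_x$ therefore shows that the first term in \eqref{MN} is $W^{N,\mu}+o_\P(1)$. In the second term we may replace $\bar S^N$ by $\bar S$, at a cost $o_\P(1)$.

The initial state, the Poisson processes and $(W^{N,g},W^{N,h},W^{N,\mu})$ are independent. The last process is a sum of independent terms, dominated in each cohort by i.i.d.\ square integrable variables, so Lindeberg's theorem applies. Its covariance is \eqref{cov} with $\lfloor N\bar\alpha_x\rfloor/N$ in place of $\bar\alpha_x$. This converges to \eqref{cov}, because the integrand has bounded variation in $s$.
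\end{proof}

\subsection{Linearization}
We first bound the duration of the epidemic. Each infection occurs during the infectious period of an earlier case. Hence $J^N$ is constant after time $\sum_x\sum_{j\le N}(\eta_{x,j}+\zeta_{x,j})$, whose mean is $O(N)$ under Assumption \ref{as:long}(i). So, with probability tending to $1$, $dJ^N$ does not charge $(N^2,T]$. For finite $T$ this is trivial. On this event, integration by parts gives for all $s\le t\le T$
\begin{equation}\label{wJ}
\int_s^tw\,d\bar J^N_i\le\int_s^T(w\wedge K_N)\,d\bar J_i+2K_N\|\bar J^N-\bar J\|_t .
\end{equation}

Let $(\check A^N,\check J^N,\check H^N,\check Z^N)$ be the solution of \eqref{linear} with the inputs $\mathcal I^N$. By Lemma \ref{lem:map} in the Appendix, $(\check A^N,\check J^N,\check H^N,\check Z^N/w)$ is tight in $D_T$.

\begin{lemma}\label{lem:lin}
We have $\|(\hat A^N,\hat J^N,\hat H^N,\hat Z^N)-(\check A^N,\check J^N,\check H^N,\check Z^N)\|_T\to0$ in probability.
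\end{lemma}

\begin{proof}
Let $a=\hat A^N-\check A^N$, $y=\hat J^N-\check J^N$ and $\sigma=T\wedge\inf\{t:|a(t)|>1\}$. The jumps of $a$ are $O(N^{-1/2})$, so $\|a\|_\sigma\le2$ for large $N$. We verify the hypotheses of Lemma \ref{lem:stab} with $\eps=o_\P(1)$, for any fixed partition $(t_k)$ and with $C_0$ independent of it. Write $s_k=t_k\wedge\sigma$.

Apply Lemma \ref{lem:key} with $\phi^N=\check A^N_\ell$ in cohort $(S,\ell)$, and with $\phi^N\equiv\hat Z^N_x(0)$ in the others. For the coordinates of $g$, the time $s_k$ and $\theta=t_k-t_{k-1}$, this gives \eqref{s1}; if $t_k=\infty$ we use the first bound of that lemma. For the coordinates of $h$, and since $\cP$ is bounded, it gives
\begin{equation}\label{HZ}
\|\hat H^N-\check H^N\|_{s_k}+\|\hat Z^N-\check Z^N\|_{s_k}\le C\|a\|_{s_k}+o_\P(1).
\end{equation}
In particular,
\begin{equation}\label{apriori}
\|\bar J^N-\bar J\|_\sigma=O_\P(N^{-1/2}),\qquad \|\hat Z^N/w\|_\sigma=O_\P(1).
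\end{equation}
Subtracting the equations for $\hat A^N_i$ and $\check A^N_i$, we find $a_i-\int_0^\cdot\bar\psi_i\,dy_i=r_0+r_1+r_2+r_3$, where
\begin{align*}
r_0&=\int_0^\cdot\nabla\psi_i(\bar Z)\cdot(\hat Z^N-\check Z^N)\,d\bar J^N_i,\\
r_1&=\int_0^\cdot\big[\sqrt N(\psi_i(\bar Z^N)-\bar\psi_i)-\nabla\psi_i(\bar Z)\cdot\hat Z^N\big]\,d\bar J^N_i,\\
r_2&=\int_0^\cdot\nabla\psi_i(\bar Z)\cdot\check Z^N\,d(\bar J^N_i-\bar J_i),\qquad
r_3=\hat P^N_i(\Lambda^N_i)-\hat P^N_i(\bar A_i).
\end{align*}
By \eqref{HZ} and \eqref{apriori}, $\|r_0\|_{s_k}$ is bounded by the right side of \eqref{s2}. By \eqref{taylor}, \eqref{apriori} and the bound on the duration, $\|r_1\|_\sigma=O_\P(N^{-1/2}K_N^2)=o_\P(1)$.

For $r_2$, fix a finite $T'\le T$. On $[0,T']$ the integrand is tight, so it is approximated by finitely many step functions. The two measures have bounded mass, and their distribution functions differ by $o_\P(1)$ up to time $\sigma$. Hence $\|r_2\|_{T'\wedge\sigma}=o_\P(1)$. By \eqref{wJ} and \eqref{apriori}, the rest of the integral is at most
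\[
C\|\check Z^N/w\|_T\Big(\int_{T'}^Tw\,d\bar J_i+o_\P(1)\Big).
\]
If $T=\infty$, this is small for large $T'$ by Lemma \ref{lem:weight}. So $\|r_2\|_\sigma=o_\P(1)$.

Finally, $\sqrt N(\Lambda^N_i-\bar A_i)=\check A^N_i-U^N_i+\int_0^\cdot\bar\psi_i\,dy_i+r_0+r_1+r_2$ is $O_\P(1)$ on $[0,\sigma]$. Donsker's theorem then gives $\|r_3\|_\sigma=o_\P(1)$.

Thus \eqref{s2} holds, and Lemma \ref{lem:stab} gives $\|a\|_\sigma=o_\P(1)$. Since $|a(\sigma)|\ge1$ on $\{\sigma<T\}$, we have $\P(\sigma=T)\to1$. The remaining claims follow from \eqref{s1} and \eqref{HZ}.
\end{proof}

\begin{proof}[\bf Completing the proofs of Theorems \ref{thm:finite} and \ref{thm:half}]
Lemma \ref{lem:lin} shows that the hypotheses of Lemma \ref{lem:inputs} hold. Theorem \ref{thm:finite} and Theorem \ref{thm:half}(a) follow from these two lemmas, Lemmas \ref{lem:fluid} and \ref{lem:map}, and the continuous mapping theorem.

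For Theorem \ref{thm:half}(b), write $\hat Z^N=Y^N+\mathcal O^N$, where
\[
Y^N=\cP\big(\hat Z^N(0)+\cD(\hat A^N,\hat H^N)\big)+\Pi\hat M^N,\qquad
\mathcal O^N(t)=\int_0^t(e^{(t-s)Q}-\Pi)\,d\hat M^N(s).
\]
Counting migrations out of transient states as in Lemma \ref{lem:mig}, we get
\[
\E\sup_{t\ge T'}\big|\Pi\hat M^N(t)-\Pi\hat M^N(T')\big|^2\le C\,\E\Big[\sum_{x\text{ transient}}\bar Z^N_x(T')+|\bar A^N(\infty)-\bar A^N(T')|+|\bar H^N(\infty)-\bar H^N(T')|\Big].
\]
This tends to $0$ as $N\to\infty$ and then $T'\to\infty$, by (a) and because $\bar Z(\infty)=\Pi\bar Z(\infty)$. Hence $Y^N\RA Y$ in $D_\infty$, with $Y(\infty)=\lim_t\Pi\hat Z(t)$.

Let $t_N\to\infty$ and fix $K$. The part of $\mathcal O^N(t_N)$ that comes from $[0,t_N-K]$ has second moment at most $Ce^{-c_0K}$. On $[t_N-K,t_N]$, part (a) and Lemma \ref{lem:mig} show that $\bar Z^N\to\bar Z(\infty)$ uniformly in probability. As $\Pi\Gamma(\bar Z(\infty))=0$, the bracket of the remaining part tends to
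\[
\int_0^Ke^{uQ}\Gamma(\bar Z(\infty))e^{uQ^\top}du=\diag\bar Z(\infty)-e^{KQ}\diag\bar Z(\infty)\,e^{KQ^\top}.
\]
By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, that part is asymptotically Gaussian with this covariance. The same holds conditionally on events in $\mathcal F^N_{T'}$ whose probabilities are bounded below. So it is asymptotically independent of $Y^N(T')$. Letting $K,T'\to\infty$ gives the stated limit, which we call $\hat Z_\infty$.

Since $t_N\to\infty$ was arbitrary, the laws of $\hat Z^N(t)$, $t\ge T'$, are uniformly close to that of $\hat Z_\infty$ when $T'$ and $N$ are large. Letting $N\to\infty$ at fixed $t$, the same is true of $\hat Z(t)$. On $[0,T']$, uniformity follows from \eqref{conv}, because weak convergence to a tight limit is uniform over bounded Lipschitz functions \cite[Section 1.12]{vdVW}.
\end{proof}

\subsection{Initially empty patches}

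\begin{proof}[\bf Proof of Theorem \ref{thm:empty}]
We first prove an estimate that needs no lower bound on the patch sizes. It rests on the following monotonicity: if $0\le s\le b$, $0\le s'\le b'$ and $s-s'>|b-b'|$, then
\begin{equation}\label{mono}
s/b^\gamma\ge s'/b'^\gamma .
\end{equation}
This is clear if $s'=0$ or $b\le b'$. Otherwise $s/s'\ge1+(b-b')/s'\ge b/b'\ge(b/b')^\gamma$.

Consider two solutions, with $Z$ a probability vector at all times, of
\[
Z=Z(0)+\int_0^\cdot QZ\,ds+M+\cD(A,H),\qquad A_i=U_i+\int_0^\cdot\psi_i(Z)(\sL I)_i\,ds .
\]
Mark the second with a prime, and write $\delta$ for differences. Put $k=\int_0^\cdot(\psi_i(Z)-\psi_i(Z'))(\sL I)_i\,ds$ and $u=\delta S_i+k$. By \eqref{mono}, $\dot k\,\delta S_i\ge0$ wherever $|\delta S_i|>|\delta B_i|$. So on $[0,t]$, $|k|$ cannot increase while it exceeds $\|u\|_t+\|\delta B_i\|_t$. As $k(0)=0$, it never exceeds this value. The equations for $u$, $\delta B_i$ and $\delta A_i-k$ involve neither $k$ nor $H$, and we obtain
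\begin{equation}\label{unif}
\|\delta A_i\|_t\le C\Big(\sum_c|\delta Z_{c,i}(0)|+\|\delta M\|_t+\|\delta U\|_t+\int_0^t|\delta Z|\,ds\Big).
\end{equation}

\emph{The deterministic limit.} Two solutions of \eqref{fluid} satisfy $\|\delta Z\|_t\le C(|\delta Z(0)|+\|\delta A\|_t)$. By \eqref{unif} and Gronwall's lemma, the solution is unique and Lipschitz in its initial value. Approximate $\bar Z(0)$ by initial values with all $\bar S_i(0)>0$. Lemma \ref{lem:fluid}, whose proof allows some $\psi_i$ to be zero, gives solutions, and they satisfy $\bar J=\int_0^\cdot\sL\bar I\,ds$ by \eqref{occup}. They converge uniformly to a limit that satisfies the linear equations in \eqref{fluid}.

If $\bar B_i>0$ on $(0,T]$ in the limit, the equation for $\bar A_i$ holds by dominated convergence. Then $\bar S_i'\ge-C_\theta\bar S_i+\sum_{\ell\ne i}\nu_{S,\ell,i}\bar S_\ell$ on each interval $[\theta,T]$ with $\theta>0$. In all patches, $\bar B_i'\ge-\nu\bar B_i+\sum_{\ell\ne i}\nu_{S,\ell,i}\bar S_\ell$. By induction along migration paths, $\bar B_i$ and $\bar S_i$ are positive on $(0,T]$ in every accessible patch. So the limit solves \eqref{fluid}.

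\emph{Tightness.} Apply \eqref{unif} to $\bar Z^N$ and $\bar Z$, and multiply by $\sqrt N$. The functions $\Lambda^N_i$ are uniformly Lipschitz, so $\tilde U^N_i=\hat P^N_i(\Lambda^N_i)$ is $C$-tight. Let $\sigma=T\wedge\inf\{t:|\hat A^N(t)|>r\}$ and
\[
\Omega_N=|\hat Z^N(0)|+\|W^{N,h}\|_T+\|\hat M^N\|_T+\|\tilde U^N\|_T=O_\P(1).
\]
Lemma \ref{lem:key} with $\phi^N=0$ gives $\|\hat Z^N\|_{t\wedge\sigma}\le C\|\hat A^N\|_{t\wedge\sigma}+C\Omega_N+o_\P(1)$ for each $t$. With $s_k=k\theta\wedge\sigma$, \eqref{unif} then yields
\[
\|\hat A^N\|_{s_k}\le C\theta\|\hat A^N\|_{s_k}+C\|\hat A^N\|_{s_{k-1}}+C\Omega_N+o_\P(1).
\]
For small $\theta$, induction gives $\|\hat A^N\|_\sigma\le C\Omega_N+o_\P(1)$ with $C$ independent of $r$. Letting $r\to\infty$, we get $\|\hat A^N\|_T+\|\hat Z^N\|_T=O_\P(1)$.

By \eqref{taylor}, $\hat A^N_i-\tilde U^N_i$ has Lipschitz constant $O_\P(1)$ on each $[\theta,T]$, and on $[0,T]$ if $\bar S_i(0)>0$. If patch $i$ is initially empty, \eqref{unif} shows that $\|\hat A^N_i\|_\theta\to0$ in probability as $N\to\infty$ and then $\theta\to0$. So $\hat A^N$ is $C$-tight.

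\emph{Identification of the limit.} Lemma \ref{lem:inputs} now applies, and $\tilde U^N=U^N+o_\P(1)$. Lemma \ref{lem:key} with $\phi^N=\hat\alpha^N_x$ gives $\hat H^N=W^{N,h}+\sum_xm^h_x\star\hat\alpha^N_x+o_\P(1)$. Using \eqref{taylor} on $[\theta,t]$ and letting $\theta\to0$, we see that every limit point solves \eqref{linear}.

The quantity $\nabla\psi_i(\bar Z)\cdot\delta Z=\bar B_i^{-\gamma}\big(\delta S_i-\gamma(\bar S_i/\bar B_i)\delta B_i\big)$ has the sign of $\delta S_i$ when $|\delta S_i|>|\delta B_i|$. So the proof of \eqref{unif} also applies to two solutions of \eqref{linear}. By Gronwall's lemma, a solution is unique, and it is a bounded linear function of its inputs on the closed subspace where it exists. This determines the law of the limit.
\end{proof}

\section{Proof of the expansion for infinite variance}

\begin{proof}[\bf Proof of Theorem \ref{thm:heavy}]
Write $\tilde Y=Y^N-N\bar Y$ for $Y=A,J,H,Z$. For $x\in\XX_+$, the definition of $b_N$ gives
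\[
N\,\E[\Theta_x^2;\Theta_x\le b_N]\le b_N^2,\qquad N\,\E[\Theta_x;\Theta_x>b_N]\le b_N .
\]
Hence $\E(\sum_{j\le N}\Theta_{x,j}^2)^{1/2}\le2b_N$. Also, with $\vartheta=\eta_x+\zeta_x$ and any $T'$,
\[
\E\big[\Theta_x(w(\vartheta)\wedge K_N)\big]\le w(T')\E\Theta_x+\frac{b_N}{\sqrt N}\,\E[w(\vartheta)^2;\vartheta>T']^{1/2}+\frac{K_Nb_N}{N}.
\]
By Lemma \ref{lem:weight}, it follows that
\begin{equation}\label{wb}
\sqrt N\int_0^\infty(w\wedge K_N)\,d|\bar J|=o(b_N).
\end{equation}

Let $v=(\Id-\sK)^{-1}\one$, so that $v\ge\one$ and $\sK v=v-\one$. Fix $r>0$, and let $\sigma$ be the infimum of the times at which $|\tilde A_i|>rb_Nv_i$ for some $i$. On $[0,\sigma]$, $A^N_\ell$ lies between the two functions $N\bar A_\ell\pm(rb_Nv_\ell+1)$, truncated to $[0,N]$. Apply Lemma \ref{lem:max}(a) to these functions, and also to the initial cohorts in $\XX_+$, conditionally on $Z^N(0)$. The other cohorts contribute $O_\P(\sqrt N)$. By monotonicity,
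\begin{equation}\label{Jb}
\|\tilde J_i\|_\sigma\le rb_N(G(\infty)v)_i+\Omega_N+o_\P(b_N),\qquad \E\Omega_N\le Cb_N,
\end{equation}
where $\Omega_N\ge0$ and $C$ is independent of $r$. Likewise $\|\tilde H\|_\sigma=O_\P(b_N)$. With Lemma \ref{lem:mig} we get $|\tilde Z|\le O_\P(b_N)+O_\P(\sqrt N)\,w$ on $[0,\sigma]$.

Next, write
\[
\tilde A_i-\bar\psi_i(\infty)\tilde J_i=\int_0^\cdot(\bar\psi_i-\bar\psi_i(\infty))\,d\tilde J_i+\int_0^\cdot N(\psi_i(\bar Z^N)-\bar\psi_i)\,d\bar J^N_i+\sqrt N\hat P^N_i(\Lambda^N_i).
\]
The last term is $O_\P(\sqrt N)$, since $\Lambda^N_i\le\bar J^N_i(\infty)=O_\P(1)$. By Theorem \ref{thm:finite}, so are the two integrals on any bounded interval $[0,T']$. By \eqref{taylor}, their parts between $T'$ and any $t\le\sigma$ are at most
\[
O_\P(b_N)\Big(\TV_{[T',\infty)}\bar\psi_i+|\bar J(\infty)-\bar J(T')|+o_\P(1)\Big)+O_\P(\sqrt N)\int_0^\sigma w\,d\bar J^N_i ,
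\]
where the $O_\P$ factors do not depend on $T'$. The last term is $o_\P(b_N)$ by \eqref{wJ}, \eqref{wb} and \eqref{Jb}. Letting $T'\to\infty$, we obtain
\begin{equation}\label{AJ}
\|\tilde A_i-\bar\psi_i(\infty)\tilde J_i\|_\sigma=o_\P(b_N).
\end{equation}

On $\{\sigma<\infty\}$, \eqref{Jb} and \eqref{AJ} give $rb_Nv_i\le rb_N(v_i-1)+\Omega_N+o_\P(b_N)$ for some $i$. So $\limsup_N\P(\sigma<\infty)\le C/r$. This proves that $\|\tilde A\|_\infty=O_\P(b_N)$, and that \eqref{AJ} holds with $\sigma=\infty$.

Now $J^N(\infty)=\sum_x\sum_{j\le\alpha^N_x(\infty)}g_{x,j}(\infty)$, and $\alpha^N_x(\infty)=N\bar\alpha_x(\infty)+O_\P(b_N)$. By the strong law of large numbers, the centered partial sums over at most $Kb_N$ indices adjacent to $N\bar\alpha_x(\infty)$ are uniformly $o_\P(b_N)$, for each $K$. Therefore $\tilde J(\infty)=\Xi^N+G(\infty)\tilde A(\infty)+o_\P(b_N)$. Together with \eqref{AJ}, this gives \eqref{expansion}.

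Suppose finally that all $\bar S_i(\infty)$ are positive. Then $u^\top=\one^\top(\Id-\sK)^{-1}\diag\bar\psi(\infty)$ has positive entries. Since $\kappa_{ii}=1$, the variable $\chi_x=u\cdot g_{x,1}(\infty)$ lies between two positive multiples of $\Theta_x$. Let $\varphi(y)=e^{-y}-1+y$, which is comparable to $y^2\wedge y$ for $y\ge0$. As $s\downarrow0$, we have $\log\E e^{-s(\chi_x-\E\chi_x)}=\E\varphi(s\chi_x)+O(s^2)$. Hence, for $k=1,2$,
\[
\log\E\exp(-k\,u\cdot\Xi^N/b_N)=\sum_{x\in\XX_+}\lfloor N\bar\alpha_x(\infty)\rfloor\,\E\varphi(k\chi_x/b_N)+O(N/b_N^2).
\]
For large $N$ this lies between two positive constants. The bound for $k=2$ makes $\exp(-u\cdot\Xi^N/b_N)$ uniformly integrable. If $u\cdot\Xi^N/b_N\to0$ in probability along a subsequence, the left side for $k=1$ would tend to $0$, a contradiction. By \eqref{expansion}, the last claim follows.
\end{proof}

\section{Concluding Remarks}

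Within the class of Corollary \ref{cor}, finite variance of the total infectivity is exactly the condition for Gaussian fluctuations over the whole epidemic. Outside this class we give counterexamples, but no classification. With an infinite mean, even the converse can fail. If $L=1$, the infectivity is constant and $\P(\zeta>t)\sim t^{-1/2}$, then everybody is infected with probability tending to $1$, and the final size fluctuates only through $S^N(0)$.

We have not determined the limit of the final size when a patch is deserted. Initially empty patches are treated only for constant infectivity and on bounded intervals.

\section{Appendix}

Here Assumption \ref{as:short} holds. Either $T<\infty$, or $T=\infty$ and the hypotheses of Theorem \ref{thm:half} hold. The first lemma takes the place of Gronwall's inequality.

\begin{lemma}\label{lem:stab}
For each $C_0$ there are a partition $0=t_0<\dots<t_n=T$ and a constant $C$ with the following property. Let $\sigma\le T$, $s_k=t_k\wedge\sigma$ and $\eps\ge0$. Let $a,y\in D_T$ take values in $\R^L$ and vanish at $0$, with $y$ continuous. Suppose that for all $i$ and $1\le k\le n$,
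\begin{align}
\|y_i\|_{s_k}&\le\sum_\ell G_{i\ell}(t_k-t_{k-1})\|a_\ell\|_{s_k}+C_0\|a\|_{s_{k-1}}+\eps,\label{s1}\\
\Big\|a_i-\int_0^\cdot\bar\psi_i\,dy_i\Big\|_{s_k}&\le C_0|\bar J(t_k)-\bar J(t_{k-1})|\,\|a\|_{s_k}+C_0\|a\|_{s_{k-1}}+\eps.\label{s2}
\end{align}
Then $\|a\|_\sigma\le C\eps$.
\end{lemma}

\begin{proof}
Let $d_{k,i}$ be the supremum of $\bar\psi_i$ on $[t_{k-1},t_k]$ plus its total variation there. By the definition of the integral,
\[
\Big\|\int_0^\cdot\bar\psi_i\,dy_i\Big\|_{s_k}\le d_{k,i}\|y_i\|_{s_k}+C\|y\|_{s_{k-1}} .
\]
So the vector $v=(\|a_i\|_{s_k})_i$ satisfies $v\le\sK^{(k)}v+C(\eps+\|a\|_{s_{k-1}}+\|y\|_{s_{k-1}})\one$, where
\[
\sK^{(k)}_{i\ell}=d_{k,i}\,G_{i\ell}(t_k-t_{k-1})+C_0|\bar J(t_k)-\bar J(t_{k-1})| .
\]
We choose the partition so that each $\sK^{(k)}$ has spectral radius less than $1$. If $T=\infty$, then $\sK^{(n)}\to\sK$ as $t_{n-1}\to\infty$, so Theorem \ref{thm:sub} takes care of the last interval. On a bounded interval a fine mesh suffices, since $G$ and $\bar J$ are continuous and $G(0)=0$. The matrices $(\Id-\sK^{(k)})^{-1}$ are then nonnegative, and induction on $k$ gives $\|a\|_{s_k}+\|y\|_{s_k}\le C\eps$.
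\end{proof}

\begin{lemma}\label{lem:map}
Let $\hat Z(0)\in\R^\XX$ and $W^g,W^h,U,V/w\in D_T$ be arbitrary, with $W^g$ continuous and $W^g(0)=U(0)=0$. Then \eqref{linear} has a unique solution with $\hat A\in D_T$. The map from these inputs to $(\hat A,\hat J,\hat H,\hat Z/w)\in D_T$ is linear and bounded, and $\hat A-U$ and $\hat J$ are continuous.
\end{lemma}

\begin{proof}
Substituting the first three equations into the last gives $\hat A-\mathcal T\hat A=q$, where
\[
(\mathcal Ta)_i=\int_0^\cdot\bar\psi_i\,d(G\star a)_i+\int_0^\cdot\nabla\psi_i(\bar Z)\cdot\cP\cD\Big(a,\sum_\ell m^h_{(S,\ell)}\star a_\ell\Big)\,d\bar J_i .
\]
The term $q$ is a bounded linear function of the inputs, because $\bar\psi$ has bounded variation and $\int_0^Tw\,d|\bar J|<\infty$. The operator $\mathcal T$ is bounded on the Banach space $\{a\in D_T:a(0)=0\}$, and $\mathcal Ta$ and $q-U$ are continuous.

For $\theta\in[0,1]$, apply Lemma \ref{lem:stab} with $\sigma=T$, $y=\theta\,G\star a$ and $\eps=\|a-\theta\mathcal Ta\|_T$. It gives $\|a\|_T\le C\|a-\theta\mathcal Ta\|_T$, uniformly in $\theta$. By the Neumann series, invertibility of $\Id-\theta\mathcal T$ therefore propagates from $\theta=0$ to $\theta=1$ in steps of fixed length.
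\end{proof}

\end{document}
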